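\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage,hyperref}
\setlist[enumerate]{label=(\arabic*),font=\normalfont}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\rd}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\nb}{\mathbf{n}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\cfr}{\mathfrak{c}}
\newcommand{\Dfr}{\mathfrak{D}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\Rout}{R_{\mathrm{out}}}
\newcommand{\norm}[1]{\lVert#1\rVert}
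\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textit{Step #1)} }
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\Scal}{Scal}

\title[A Short Proof of Nonlinear Phase Mixing near Schwarzschild]
{A Short Proof of Nonlinear Phase Mixing for the Einstein--Vlasov System near Schwarzschild}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Eo's theorem on nonlinear phase mixing for the spherically symmetric Einstein--Vlasov system near a Schwarzschild black hole, with matter on bound orbits.
Taking the instantaneous orbital angle and an orbital frequency as coordinates, we write the Vlasov equation as a perturbation of free transport.
The top order estimate then closes without loss.
Interpolation reduces all the decay rates to one pointwise bound, which follows from a single Fourier computation.
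The estimates are linear in the distribution function, and the solution is obtained by iteration on the whole time interval.
We reach the same time $\e^{-1}(\log 1/\e)^{-2}$ with the same rates, control more derivatives, and lower the regularity threshold from $N\ge6$ to $N\ge4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Einstein--Vlasov system}
In general relativity, a collisionless gas is a spacetime $(\mathcal M,g)$ together with a function $f\ge0$ on the bundle of future unit timelike vectors $P$.
The function $f$ is constant along the geodesic flow, and the Einstein tensor satisfies
\begin{equation}\label{eq:EV}
\Ein(g)_{\mu\nu}=8\pi T_{\mu\nu},\qquad T_{\mu\nu}=\int fP_\mu P_\nu\,d\mathrm{Vol}_P .
\end{equation}

Outside a Schwarzschild black hole, an open set of particles stays on bound orbits, and there are static solutions arbitrarily close to vacuum \cite{Rei94,Jab21}.
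A thin gas on such orbits does not disperse.
Its gravitational field may nevertheless settle down: nearby orbits have different periods, so the oscillations of $f$ cancel in the integral defining $T$.
Eo \cite{Eo26} proved that, in spherical symmetry, this phase mixing persists in the coupled system until time $\e^{-1}(\log1/\e)^{-2}$ for data of size $\delta\e$.
We give a shorter proof of that theorem, which uses none of the results of \cite{Eo26}.

\subsection{Spherical symmetry and gauge choice}
We work in the gauge of \cite{Eo26}, which goes back to Rendall \cite{Ren97} in the case of maximal slices. The metric is
\[
g=-\alpha^2ds^2+A^2\big[(dR+\beta\,ds)^2+R^2g_{\mathbb S^2}\big],\qquad R\ge m/4,
\]
where $\gb=(\alpha,A,\beta)$ depends on $(s,R)$. Put $r=AR$, $\nb=\alpha^{-1}(\rd_s-\beta\rd_R)$ and $\eb=A^{-1}\rd_R$.
A particle is described by $R$, by $w=g(P,\eb)$ and by its squared angular momentum $\ell$.
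Unless $w$ is displayed, we use the canonical momentum $p=Aw$ in its place. Set
\[
E=\Big(1+\frac{p^2+\ell R^{-2}}{A^2}\Big)^{1/2},\qquad H=-g(P,\rd_s)=\alpha E-\beta p .
\]
Geodesics parametrized by $s$ conserve $\ell$ and follow the Hamiltonian flow of $H$. The Vlasov equation is thus
\begin{equation}\label{eq:vlasov}
\Dfr f\coloneqq\rd_sf+\{f,H\}=0,\qquad \{f,H\}=\rd_pH\,\rd_Rf-\rd_RH\,\rd_pf .
\end{equation}
The density variables are $\rho=T(\nb,\nb)$, $\tr T$, $j=-T(\nb,\eb)$ and $S_R=T(\eb,\eb)$. They are obtained by substituting $A=A(s,R)$ in
\begin{equation}\label{eq:q}
\qb[f](s,R,A)\coloneqq\frac{\pi}{R^2A^3}\int_\RR\int_0^\infty f(s,R,p,\ell)\Big(E,\,-\frac1E,\,\frac pA,\,\frac{p^2}{A^2E}\Big)\,d\ell\,dp .
\end{equation}
In \eqref{eq:q} we treat $A$ as an independent variable, so that $\qb[f]$ depends on $f$ alone.

Every slice is required to have the mean curvature $\Psi(R)$ of the initial one.
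Its second fundamental form $\kb$ then has a radial eigenvalue $K$ and a double eigenvalue $\kappa=(\Psi-K)/2$, and $|\kb|^2=K^2+2\kappa^2$.
With $'=\rd_R$, the constraints and the gauge conditions read
\begin{align}
\big(R^2(\sqrt A)'\big)'&=-\tfrac18A^{5/2}R^2\big(16\pi\rho+|\kb|^2-\Psi^2\big),\label{eq:gauss}\\
K'-\Psi'+2(K-\kappa)r'/r&=8\pi Aj,\label{eq:codazzi}\\
(R^2A\alpha')'&=R^2A^3\big[\alpha(8\pi\rho+4\pi\tr T+|\kb|^2)+\beta\Psi'\big],\label{eq:lapse}\\
\beta'-\beta/R&=\alpha(K-\kappa).\label{eq:shift}
\end{align}
These are integrated inwards from a region where the metric is exactly Schwarzschild.
We call \eqref{eq:vlasov}--\eqref{eq:shift} the \emph{reduced system}.

\subsection{The background and the support condition}\label{subsec:background}
Write the Schwarzschild metric of mass $m$ as $-(1-2m/r)dv^2+2\,dv\,dr+r^2g_{\mathbb S^2}$.
As in \cite{Eo26}, fix a time function $s=v-\phi(r)$ with spacelike level sets, where $\phi$ is smooth, $\phi'=1$ for $r\le5m/2$, and $\phi=r+2m\log(r-2m)$ for $r\ge3m$.
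The slices have $\gamma_{rr}=2\phi'-(1-2m/r)\phi'^2$, and the isotropic radius is given by $d\log R=\sqrt{\gamma_{rr}}\,d\log r$.
This yields smooth functions $\gb_0=(\alpha_0,A_0,\beta_0)$, $K_0$, $\Psi_0$ of $R$, normalized so that
\[
\alpha_0=\frac{2R-m}{2R+m},\qquad A_0=\Big(1+\frac m{2R}\Big)^2,\qquad \beta_0=K_0=\Psi_0=0\qquad\text{for }r\ge3m .
\]
Since $\gamma_{rr}\le(1-2m/r)^{-1}$ for $r>2m$, the horizon lies in $\{R\ge m/2\}$. Hence the boundary $R=m/4$ is inside the black hole.

For $r\ge3m$ the background Hamiltonian $H_0$ satisfies
\[
H_0^2=\alpha_0^2w^2+U(r,\ell),\qquad U(r,\ell)=(1-2m/r)(1+\ell/r^2).
\]
For $\ell>12m^2$, let $U_{\min}(\ell)$ be the value of $U(\cdot,\ell)$ at its local minimum.
Given $\cfr>0$, consider the orbits in $\{r>4m\}$ with
\[
\ell>16m^2,\qquad U_{\min}(\ell)+\cfr<H_0^2<1-\cfr .
\]
They are periodic in $(R,w)$, and we write their period as $2\pi/\Omega_\Sch(H_0,\ell)$.
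The set $\mathcal S_\cfr$ of \cite{Eo26} is the union of those among them along which
\begin{equation}\label{eq:twist}
(\rd_H\Omega_\Sch)(H_0,\ell)<-\cfr,\qquad \rd_\ell\big[\Omega_\Sch(H_0(R,w,\ell),\ell)\big]<-\cfr .
\end{equation}

\subsection{Nonlinear stability statement}
Let $T_f=\e^{-1}(\log1/\e)^{-2}$ and $\TT=\RR/2\pi\ZZ$.
The statement involves the angle $Q_{T_f}(R,w,\ell)\in\TT$ of \cite[Definition 5.2]{Eo26}.
To define it, follow the periodic orbit of the frozen Hamiltonian $H(T_f,\cdot)$ through the point $(R,A(T_f,R)w,\ell)$.
Then $Q_{T_f}$ is $2\pi$ times the fraction of the period that has elapsed since the pericenter.

\begin{thm}\label{thm:main}
Let $m,\cfr>0$, let $N\ge4$ be an integer, and fix $\Rout>3m$ larger than the supremum of $R$ on $\mathcal S_\cfr$.
There are $\e_0,\delta,C>0$, depending only on these parameters, with the following property.
Let $0<\e<\e_0$, and let $A_\init,K_\init,\Psi$ and $f_\init(R,w,\ell)\ge0$ be data on $\{R\ge m/4\}$ such that
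\begin{enumerate}[label=(\alph*)]
\item the constraints \eqref{eq:gauss} and \eqref{eq:codazzi} hold;
\item $(A_\init,K_\init,\Psi)=(A_0,0,0)$ for $R\ge\Rout$;
\item $\supp f_\init\subset\mathcal S_\cfr$;
\item $\norm{A_\init-A_0}_{C^{N+3}}+\norm{K_\init-K_0}_{C^{N+2}}+\norm{\Psi-\Psi_0}_{C^{N+2}}\le\delta\e$ and $\norm{f_\init}_{C^{N+1}}\le\delta\e$.
\end{enumerate}
Then the Einstein--Vlasov system has a solution with these data on $[0,T_f]\times[m/4,\infty)\times\mathbb S^2$, in the above gauge.
It embeds in the maximal globally hyperbolic development, and it obeys the following pointwise bounds.
\begin{enumerate}
\item (Growth of $f$) In the variables $(s,R,w,\ell)$,
\[
|\rd_R^{i_1}\rd_w^{i_2}\rd_\ell^{i_3}f|\le C\delta\e\jap s^{i_1+i_2+i_3},\qquad i_1+i_2+i_3\le N+1 .
\]
\item (Good derivatives of $f$) The functions $(t=s,Q_{T_f},H,M=\ell)$ are coordinates near $\supp f$. With $Z=\rd_M\Omega_\Sch(H,M)\,\rd_H-\rd_H\Omega_\Sch(H,M)\,\rd_M$,
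\[
|\rd_{Q_{T_f}}^{i_1}\rd_H^{i_2}Z^{i_3}f|\le C\delta\e\jap t^{i_2},\qquad i_1+i_2+i_3\le N+1 .
\]
\item (Decay for the density variables)
\[
|\rd_R^i\rd_s(\rho,\tr T,j,S_R)|\le C\delta\e\jap s^{-N+i},\qquad i\le N .
\]
\item (Decay for the metric)
\[
|\rd_R^i\rd_s(\alpha,A,\beta)|\le C\delta\e\jap s^{-N+\max(i-2,0)},\qquad i\le N+2 .
\]
\item (Closeness to Schwarzschild) We have $\gb=\gb_0$ for $R\ge\Rout$, and
\[
|\rd_R^i(\alpha-\alpha_0,A-A_0,\beta-\beta_0)|\le C\delta\e,\qquad i\le N+3 .
\]
\end{enumerate}
\end{thm}

\begin{rmk}[Comparison with the original statement]
Theorem 1.4 of \cite{Eo26} assumes $N\ge6$, and its five estimates are stated up to the orders $N$, $N$, $N-2$, $N$, $N+2$.
Hypothesis (b) is phrased there for sufficiently large $R$.
Conclusion (5) forces (b) with the same radius $\Rout$, so we name this radius at the outset.
\end{rmk}

\begin{rmk}[The size of $\mathcal S_\cfr$]
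The inequalities \eqref{eq:twist} are a hypothesis, both here and in \cite{Eo26}.
Eo shows separately that they hold, for small $\cfr$, on orbits of large angular momentum or small eccentricity \cite[Proposition 2.5]{Eo26}.
We neither use nor reprove that result.
\end{rmk}

\subsection{Ideas of proof}

\subsubsection{The instantaneous angle}
In \cite{Eo26} the angle variable is frozen at a future time $T$. One must then propagate decay for $\gb(s)-\gb(T)$ as well as for $\rd_s\gb$.
We use the angle $\theta$ of the Hamiltonian at the current time, and only need decay of $\rd_s\gb$.
This choice is set aside in \cite[Remark 5.17]{Eo26} because the radial integrals defining $\theta$ are singular at the turning points.
The singularities disappear when the perturbed orbits are parametrized by the Schwarzschild angle instead of $R$.
If we also replace the energy by an orbital frequency $\omega$, the Vlasov operator becomes $\rd_t+\omega\rd_\theta$ plus a small vector field.

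\subsubsection{Two endpoint estimates}
In these coordinates, one application of Gr\"onwall's inequality controls all $N+1$ derivatives of $f$, with no loss at top order. It follows that $\norm{\rd_s\qb}_{C^N}\lesssim\delta\e$.
By interpolation, all the decay rates then come from the one bound $\norm{\rd_s\qb}_{C^0}\lesssim\delta\e\jap s^{-N}$.
We never differentiate Duhamel's formula.
The Duhamel term is handled by the two elementary inequalities \eqref{eq:elem1} and \eqref{eq:elem2}, which hold for all times and all modes.
They replace the case analysis by order, time interval and frequency in \cite[Section 7]{Eo26}.

\subsubsection{Iteration on the whole interval}
We prove these bounds for the linear Vlasov equation on any metric that satisfies (4) and (5) with constant $\e$.
The metric generated by the solution satisfies them with constant $C\delta\e$.
For small $\delta$ we can therefore iterate on $[0,T_f]$ directly, with no local existence theorem or continuation argument.

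\subsection{Related works}

\subsubsection{Phase mixing on bound orbits}
For linear results see, for example, \cite{RS20,HS25}.
The Newtonian counterpart of Theorem \ref{thm:main}, on the same timescale, is due to Chaturvedi--Luk \cite{CL24}, whose method is the basis of \cite{Eo26}.
We keep several ideas from these two papers: labeling orbits by the instantaneous energy, removing the growing derivative by means of the $\ell$-integral, and commuting once with a vector field $Y$ to integrate across the resonances $kt=l\tau$ at the cost of two logarithms.
The gain of two derivatives from \eqref{eq:gauss}--\eqref{eq:shift}, and the recovery of the remaining Einstein equations from a homogeneous radial ODE, also follow \cite{Eo26}.

\subsubsection{Landau damping and moving action angle variables}
The weighted convolution estimate in Section \ref{sec:density} is modeled on the treatment of plasma echoes on the torus \cite{MV11,BMM16,GNR21}. For the obstruction that echoes create in finite regularity, see \cite{Bed21}.
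Action angle variables of an instantaneous Hamiltonian are classical in adiabatic theory \cite[\S\S49--50]{LL76}.
Faou--Rousset--Seetohul \cite{FRS26} recently used them, with one modulated parameter, to reach times of order $\e^{-1}$ for the Vlasov--HMF model.

\subsection{Outline of paper}
\textbf{Section~\ref{sec:prelim}} treats the reduced system and the background orbits.
\textbf{Section~\ref{sec:apriori}} states the main estimate for the Vlasov equation on a given metric.
Its proof occupies \textbf{Section~\ref{sec:angle}} (coordinates), \textbf{Section~\ref{sec:f}} (distribution function) and \textbf{Section~\ref{sec:density}} (density variables).
We solve for the metric in \textbf{Section~\ref{sec:metric}} and prove Theorem \ref{thm:main} in \textbf{Section~\ref{sec:proof}}.

\section{Setup and Preliminaries}\label{sec:prelim}

\subsection{Notation}
Implicit constants depend only on $m,\cfr,N,\Rout$ and the fixed background slicing.
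We take $\delta\le1$ and $\e_0$ small, and write
\[
\eta=\delta\e,\qquad\lambda=1+(\text{time}),\qquad\jap x=(1+x^2)^{1/2},\qquad\jap{x,y}=(1+x^2+y^2)^{1/2}.
\]
All that we need about $T_f$ is
\begin{equation}\label{eq:time}
\e(1+T_f)\log^2(2+T_f)\lesssim1 .
\end{equation}
The norms $C^k$ are taken at a fixed time, and $\mathcal X^k=C^0([0,T_f];C^k)\cap C^1([0,T_f];C^{k-1})$.
On a fixed interval or rectangle we have the interpolation inequality \cite{Nir59}
\begin{equation}\label{eq:interp}
\norm{u}_{C^i}\lesssim\norm u_{C^0}^{1-i/k}\norm u_{C^k}^{i/k},\qquad0\le i\le k .
\end{equation}

\subsection{The reduced system}

\begin{prop}[Recovering the Einstein equations]\label{prop:reduced}
Let $\gb\in C^3$, $K,\Psi\in C^2$ and a compactly supported $f\in C^1$ solve the reduced system for $0\le s\le T_f$, with $\alpha,A>0$.
Suppose that $\gb=\gb_0$ and $K=\Psi=f=0$ for $R\ge\Rout$.
Then $\kb$ is the second fundamental form of the slices, and \eqref{eq:EV} holds.
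\end{prop}

\begin{proof}
Let $\gamma$ be the induced metric and $\bar\kb=-\frac12\mathcal L_\nb\gamma$ the true second fundamental form. Its eigenvalues are
\[
\bar K=-\frac{\rd_sA-(\beta A)'}{\alpha A},\qquad\bar\kappa=-\nb\log r,
\]
and $[\nb,\eb]=\bar K\eb+(\eb\log\alpha)\nb$.
Equation \eqref{eq:shift} says that $\bar K-\bar\kappa=K-\kappa$. Hence $\bar\kb=\kb+u\gamma$ for a function $u(s,R)$, and $\bar K+2\bar\kappa=\Psi+3u$.

The Gauss, Codazzi and Raychaudhuri identities (see \cite{Gou12}) state that
\begin{align*}
2\Ein(\nb,\nb)&=\Scal_\gamma+(\tr\bar\kb)^2-|\bar\kb|^2,\\
-\Ein(\nb,\eb)&=(\operatorname{div}\bar\kb-d\tr\bar\kb)(\eb),\\
\Ein(\nb,\nb)+\tfrac12\tr\Ein&=\nb(\tr\bar\kb)+\alpha^{-1}\Delta_\gamma\alpha-|\bar\kb|^2 .
\end{align*}
Here $\Scal_\gamma=-8A^{-5/2}R^{-2}(R^2(\sqrt A)')'$ and $\Delta_\gamma\alpha=A^{-3}R^{-2}(R^2A\alpha')'$.
Thus \eqref{eq:gauss}--\eqref{eq:lapse} are the same three identities with $(8\pi T,\kb)$ in place of $(\Ein,\bar\kb)$.
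Let $\mathcal E=\Ein-8\pi T$. By symmetry it is determined by $\varrho=\mathcal E(\nb,\nb)$, $J=-\mathcal E(\nb,\eb)$, $\sigma=\mathcal E(\eb,\eb)$ and its tangential eigenvalue $\sigma_\perp$.
Subtracting the two sets of identities gives
\[
\varrho=2\Psi u+3u^2,\qquad J=-2\eb u,\qquad3\varrho+\sigma+2\sigma_\perp=6\nb u .
\]
With $y=(\sigma-\sigma_\perp)/3$, the last relation becomes $\varrho+\sigma=2\nb u+2y$ and $\varrho+\sigma_\perp=2\nb u-y$.

Equation \eqref{eq:vlasov} is the geodesic Vlasov equation of $g$, so $T$ is divergence free, and by the Bianchi identity so is $\mathcal E$. In components,
\begin{align*}
\nb\varrho+\eb J+2J\,\eb\log(\alpha r)&=\bar K(\varrho+\sigma)+2\bar\kappa(\varrho+\sigma_\perp),\\
\nb J+\eb\sigma+(\varrho+\sigma)\,\eb\log\alpha+2(\sigma-\sigma_\perp)\,\eb\log r&=2(\bar K+\bar\kappa)J .
\end{align*}
Substitute the expressions above, and use the formula for $[\nb,\eb]$ in the second equation. All terms containing $\nb u$ cancel, leaving
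\begin{align*}
\eb(\eb u)+2\,\eb\log(\alpha r)\,\eb u-(\nb\Psi)u+(K-\kappa)y&=0,\\
\eb y+\eb\log(\alpha r^3)\,y-(\eb\Psi)u&=0 .
\end{align*}
For each $s$ this is a homogeneous linear ODE in $R$, and $u=y=0$ for $R\ge\Rout$.
So $u$ and $y$ vanish everywhere, and hence $\mathcal E=0$.
\end{proof}

\subsection{Bound orbits in Schwarzschild}\label{subsec:orbits}
For $\ell>12m^2$, the potential $U(\cdot,\ell)$ increases to a local maximum in $\{r<6m\}$, decreases to a local minimum in $\{r>6m\}$, and then increases to $1$. It has no other critical points.
Consider the open set
\[
\mathfrak B=\big\{(h,\ell):\ h>0,\ \ell>12m^2,\ U_{\min}(\ell)<h^2<\min(1,U(4m,\ell))\big\}.
\]
For $(h,\ell)\in\mathfrak B$, the set $\{H_0=h,\ r>4m\}$ is one periodic orbit in the $(R,p)$-plane, and it crosses $\{p=0\}$ transversally at its two turning points.
By the implicit function theorem, its pericenter and its period are smooth in $(h,\ell)$.
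Let $Q\in\TT$ be $\Omega_\Sch$ times the time elapsed since the pericenter.
Then $(Q,H_0,\ell)$ is a smooth diffeomorphism from the union of these orbits onto $\TT\times\mathfrak B$, and $\{Q,H_0\}=\Omega_\Sch$. We use it to identify the two sets.

We have $U(4m,\ell)\ge1$ for $\ell\ge16m^2$, and $U_{\min}(\ell)\to1$ as $\ell\to\infty$.
Therefore the closure of $\mathcal S_\cfr$, written in terms of $p=A_0w$, is $\TT\times\mathfrak K$ with $\mathfrak K\subset\mathfrak B$ compact.

\section{Admissible Metrics and Main \emph{a priori} Estimates}\label{sec:apriori}

\begin{defn}[Admissible metric]
We call $\gb$ \emph{admissible} if $\gb-\gb_0\in\mathcal X^{N+3}$ vanishes for $R\ge\Rout$ and, on $[0,T_f]$,
\begin{equation}\label{eq:adm}
\norm{\gb-\gb_0}_{C^{N+3}}\le\e,\qquad\norm{\rd_s\gb}_{C^{i+2}}\le\e\lambda^{i-N}\quad(0\le i\le N).
\end{equation}
\end{defn}

Let $f_0(R,p,\ell)=f_\init(R,p/A_\init(R),\ell)$.
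Then $\norm{f_0}_{C^{N+1}}\lesssim\eta$, and $f_0$ is supported within $O(\e)$ of $\TT\times\mathfrak K$.
Norms of $\qb$ are taken in the variables $(R,A)$, with $\frac12\inf A_0\le A\le2\sup A_0$.

\begin{thm}\label{thm:apriori}
Let $\gb$ be admissible, and let $f$ solve \eqref{eq:vlasov} on $[0,T_f]$ with $f(0)=f_0$.
Then $f$ is supported within $O(\e)$ of $\TT\times\mathfrak K$ and satisfies conclusions {\rm(1)} and {\rm(2)} of Theorem \ref{thm:main}. Moreover $\qb=\qb[f]$ satisfies
\begin{equation}\label{eq:qest}
\norm{\qb}_{C^{N+1}}\lesssim\eta,\qquad\norm{\rd_s\qb}_{C^i}\lesssim\eta\lambda^{i-N}\quad(0\le i\le N).
\end{equation}
\end{thm}

The next three sections prove this theorem, for a fixed admissible $\gb$. We begin by localizing.
Each point of $\mathfrak K$ is the center of open squares $D_1\Subset D_2\Subset D_3\Subset\mathfrak B$ such that, on $\TT\times\overline{D_3}$, we have $R<\Rout$ and \eqref{eq:twist} holds with $\cfr/2$ in place of $\cfr$.
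Finitely many of the squares $D_1$ cover $\mathfrak K$.
Since \eqref{eq:vlasov} is linear, a fixed partition of unity lets us assume that $\supp f_0\subset\TT\times D_1$.

Along a characteristic in $\TT\times D_3$, $\ell$ is constant, $dH/ds=\rd_sH=O(\e\lambda^{-N})$ and $H-H_0=O(\e)$.
Hence $H$ and $H_0$ vary by $O(\e)$, and characteristics from $\supp f_0$ stay within $O(\e)$ of their initial Schwarzschild orbit.
This proves the claim about the support.
The Hamiltonian vector field is continuous in time with values in $C^{N+1}$, so $f$ and $\qb$ belong to $\mathcal X^{N+1}$.

\section{Dynamical Angle and Frequency Variables}\label{sec:angle}

\subsection{Definition and regularity}
At each time, $H-H_0=O(\e)$ in $C^{N+3}(\TT\times D_3)$. So $(Q,H,M=\ell)$ are coordinates on
\[
\mathcal U_s=\{(R,p,\ell)\in\TT\times D_3:\ (H(s,R,p,\ell),\ell)\in D_2\},
\]
with range $\TT\times D_2$ and with transition maps bounded in $C^{N+3}$.
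The vector field $\{\cdot,H\}$ annihilates $H$ and $M$. It therefore equals $\nu\rd_Q$, where
\begin{equation}\label{eq:nu}
\nu=\{Q,H\}=\Omega_\Sch(H,M)+O(\e)\quad\text{in }C^{N+2}.
\end{equation}

\begin{defn}[Angle and frequency]
Regarding $\nu$ as a function of $(s,Q,H,M)$, set
\begin{equation}\label{eq:def}
\frac{2\pi}{\Omega(s,H,M)}=\int_0^{2\pi}\frac{dQ'}{\nu},\qquad
\theta=\Omega(s,H,M)\int_0^Q\frac{dQ'}{\nu}\in\TT,\qquad
\omega=\Omega(T_f,H,M).
\end{equation}
In all three formulas $H$ is the energy at time $s$. Thus $\{\theta,H\}=\Omega$ and $\{\omega,H\}=0$.
\end{defn}

\begin{lem}[Regularity of the new variables]\label{lem:coords}
The following hold uniformly in $s\in[0,T_f]$.
\begin{enumerate}
\item $\norm{\Omega-\Omega_\Sch}_{C^{N+2}}+\norm{\theta-Q}_{C^{N+2}}\lesssim\e$.
\item Take $\rd_s\Omega$ at fixed $(H,M)$, and $\rd_sH$, $\rd_s\theta$ at fixed $(R,p,\ell)$. For $k\le N+1$,
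\[
\norm{\rd_sH}_{C^k}\lesssim\norm{\rd_s\gb}_{C^k},\qquad\norm{\rd_s\Omega}_{C^k}+\norm{\rd_s\theta}_{C^k}\lesssim\norm{\rd_s\gb}_{C^{k+1}} .
\]
\item Both $(\theta,\omega,M)$ and $(R,p,\omega)$ are coordinates on $\mathcal U_s$, with transition maps to and from $(R,p,\ell)$ bounded in $C^{N+2}$. The range of $(\theta,\omega,M)$ is independent of $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\nu$ is bounded below, (1) follows from \eqref{eq:nu} and \eqref{eq:def}.

At fixed $(R,p,\ell)$, $H$ is a smooth function of $\gb$, and $\nu$ is a smooth function of $(\gb,\gb')$.
This gives the bound on $\rd_sH$, and $\norm{\rd_s\nu}_{C^k}\lesssim\norm{\rd_s\gb}_{C^{k+1}}$.
The time derivatives at fixed $(R,p,\ell)$ and at fixed $(Q,H,M)$ differ by $(\rd_sH)\rd_H$.
Applied to $\nu$ or $\theta$, which are bounded in $C^{N+2}$, this difference is $O(\norm{\rd_s\gb}_{C^k})$ in $C^k$.
So (2) follows by differentiating \eqref{eq:def} under the integral sign.

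By (1) and \eqref{eq:twist}, $\rd_Q\theta\ge1/2$ and $\rd_H\omega\le-\cfr/4$. As $D_2$ is a square, $(\theta,\omega,M)$ are coordinates, and their range does not involve $s$.
At fixed $(R,p)$, both $H_0$ and $H$ increase with $\ell$, so $\{\ell:(R,p,\ell)\in\mathcal U_s\}$ is an interval.
On it $\rd_\ell\omega\le-\cfr/4$, again by (1) and \eqref{eq:twist}. Hence $(R,p,\omega)$ are coordinates too.
The bounds in (3) follow from (1) and the inverse function theorem.
\end{proof}

\subsection{Vlasov equation in the new coordinates}
We write $t$ for $s$ in the coordinates $(t,\theta,\omega,M)$, and define
\[
Y=\rd_\omega+t\rd_\theta,\qquad\Gamma=(\Gamma_1,\Gamma_2,\Gamma_3)=(\rd_\theta,\ \lambda^{-1}Y,\ \rd_M).
\]
These fields commute with each other, and $Y$, $\Gamma_1$, $\Gamma_3$ commute with $\rd_t+\omega\rd_\theta$.
The coefficients of $\Gamma$ depend only on $t$ and are at most $1$.
Fix $\chi(H,M)\in C_c^\infty(D_2)$ equal to $1$ near $\overline{D_1}$, so that $\chi=1$ on $\supp f$.
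In the new coordinates $\chi$ depends only on $(\omega,M)$.
Functions supported in $\supp\chi$ are extended by zero to $\TT\times\RR^2$.

\begin{prop}[Perturbed free transport]\label{prop:model}
The function $f$ satisfies
\begin{equation}\label{eq:model}
(\rd_t+\omega\rd_\theta+V\cdot\Gamma)f=0,
\end{equation}
where $V=(V_1,V_2,0)$ is supported in $\supp\chi$ and obeys
\begin{equation}\label{eq:V}
\norm V_{C^{N+1}}\lesssim\e,\qquad\norm V_{C^{i+1}}+\norm{\rd_\theta V}_{C^{i+1}}\lesssim\e\lambda^{i+1-N}\quad(0\le i\le N-2).
\end{equation}
\end{prop}

\begin{proof}
We have $\Dfr M=0$, $\Dfr\theta=\Omega+\rd_s\theta$, and $\Dfr\omega=b\coloneqq\rd_H\Omega(T_f,H,M)\,\rd_sH$.
Since $\rd_\omega=\lambda\Gamma_2-t\Gamma_1$, equation \eqref{eq:model} holds with
\[
V_1=\chi\big(\rd_s\theta-tb+(\Omega-\omega)\big),\qquad V_2=\chi\lambda b .
\]
By Lemma \ref{lem:coords} and \eqref{eq:adm}, for $0\le i\le N-1$,
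\[
\norm{\rd_s\theta}_{C^{i+2}}+\lambda\norm b_{C^{i+2}}\lesssim\norm{\rd_s\gb}_{C^{i+3}}+\lambda\norm{\rd_s\gb}_{C^{i+2}}\lesssim\e\lambda^{i+1-N}.
\]
The remaining term $\Omega-\omega=\Omega(t,H,M)-\Omega(T_f,H,M)$ does not depend on $\theta$.
It is $O(\e)$ in $C^{N+1}$ by Lemma \ref{lem:coords}(1), and for $i\le N-2$,
\[
\norm{\Omega-\omega}_{C^{i+1}}\lesssim\int_t^{T_f}\norm{\rd_s\gb}_{C^{i+2}}\,ds\lesssim\e\lambda^{i+1-N}.\qedhere
\]
\end{proof}

\section{Estimates on the Distribution Function}\label{sec:f}

\begin{prop}[Commuted estimates]\label{prop:f}
For $0\le t\le T_f$,
\begin{equation}\label{eq:f}
\mathcal N(t)\coloneqq\max_{|I|\le N+1}\norm{\Gamma^If}_{C^0}+\max_{|I|\le N-1}\norm{\Gamma^IYf}_{C^0}\lesssim\eta .
\end{equation}
\end{prop}

\begin{proof}
We may assume that $V$ and $f(0)$ are smooth in $(\theta,\omega,M)$, since mollification preserves \eqref{eq:V} and the conclusion passes to the limit.
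Let $\mathcal L$ be one of the operators $\Gamma^I$, $\Gamma^IY$ in \eqref{eq:f}, with $I=(I_1,I_2,I_3)$. Then
\[
(\rd_t+\omega\rd_\theta+V\cdot\Gamma)\mathcal Lf+\frac{I_2}{\lambda}\mathcal Lf=-[\mathcal L,V\cdot\Gamma]f .
\]
By \eqref{eq:V} with $i=N-2$, we have $\norm V_{C^{N+1}}+\norm{YV}_{C^{N-1}}\lesssim\e$.
Each term of the commutator is a derivative of $V$ controlled by these two norms, times a derivative of $f$ occurring in $\mathcal N$.
The coefficient $I_2/\lambda$ is nonnegative, so integration along characteristics gives
\[
\mathcal N(t)\lesssim\eta+\e\int_0^t\mathcal N(\tau)\,d\tau .
\]
We conclude by Gr\"onwall's inequality and \eqref{eq:time}.
\end{proof}

\begin{proof}[Proof of conclusions {\rm(1)} and {\rm(2)} in Theorem \ref{thm:apriori}]
A vector field $X$ on $\mathcal U_t$ can be written as
\[
X=(X\theta-tX\omega)\Gamma_1+\lambda(X\omega)\Gamma_2+(XM)\Gamma_3 .
\]
Call $X$ \emph{good} if $X\theta$, $\lambda X\omega$ and $XM$ are bounded in $C^N$ near $\supp f$.
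By \eqref{eq:f}, any product of at most $N+1$ good fields applied to $f$ is $O(\eta)$.
The coordinate fields of $(R,w,\ell)$ are good after division by $\lambda$, by Lemma \ref{lem:coords}(3). This proves (1).

On a Schwarzschild orbit, $\rd_pH_0$ vanishes only at $Q=0$ and $Q=\pi$, and both zeros are simple.
Since $\rd_pH-\rd_pH_0=O(\e)$ in $C^{N+2}$, the implicit function theorem places the pericenters of $H(T_f,\cdot)$ at $Q=Q_-(H,M)$ with $\norm{Q_-}_{C^{N+2}}\lesssim\e$.
At time $T_f$ we have $Q_{T_f}=\theta-\theta|_{Q=Q_-}$. At time $s$ this function is composed with $p\mapsto pA(T_f,R)/A(s,R)$.
Hence $Q_{T_f}-Q=O(\e)$ in $C^{N+2}$ on $\supp\chi$, and there $(Q_{T_f},H,M)$ are coordinates with transition maps bounded in $C^{N+2}$.
In these coordinates $\rd_{Q_{T_f}}\omega=0$. Also $Z\Omega_\Sch=0$, so
\[
Z\omega=Z\big(\Omega(T_f,\cdot)-\Omega_\Sch\big)=O(\e)\quad\text{in }C^N .
\]
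As $\e\lambda\lesssim1$, the fields $\rd_{Q_{T_f}}$, $Z$ and $\lambda^{-1}\rd_H$ are good. This proves (2).
\end{proof}

\section{Estimates on the Density Variables}\label{sec:density}

We now prove \eqref{eq:qest}. Since $\qb$ vanishes for $R\ge\Rout$, the inequality \eqref{eq:interp} applies to $\rd_s\qb$. It therefore suffices to show
\begin{align}
\norm\qb_{C^{N+1}}+\norm{\rd_s\qb}_{C^N}&\lesssim\eta,\label{eq:top}\\
\norm{\rd_s\qb}_{C^0}&\lesssim\eta\lambda^{-N}.\label{eq:decay}
\end{align}

\subsection{The non-decaying estimate}

\begin{proof}[Proof of \eqref{eq:top}]
Fix a time $t$. By Lemma \ref{lem:coords}(3), on $\mathcal U_t$ we can write $\theta=\vartheta(R,p,\omega)$ and $\ell=L(R,p,\omega)$, with $\vartheta$ and $L$ bounded in $C^{N+2}$.
At fixed $(R,p,\ell)$ we have $\rd_sf=-\{f,H\}=-\Omega\,\rd_\theta f$.
Changing the variable of integration in \eqref{eq:q} from $\ell$ to $\omega$ gives
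\begin{equation}\label{eq:rep}
\qb=\iint c_0\,f(t,\vartheta,\omega,L)\,d\omega\,dp,\qquad
\rd_s\qb=\iint c\,(\rd_\theta f)(t,\vartheta,\omega,L)\,d\omega\,dp .
\end{equation}
Here $c_0$ is the weight in \eqref{eq:q} multiplied by $|\rd_\omega L|$, and $c=-\Omega c_0$. Both are bounded in $C^{N+1}$ as functions of $(R,p,\omega,A)$.
The integrands have compact support in the chart, so we may differentiate under the integral.
Derivatives in $R$ and $A$ are taken at fixed $\omega$, so they act on $f$ only through $\rd_\theta=\Gamma_1$ and $\rd_M=\Gamma_3$.
Now apply \eqref{eq:f}.
\end{proof}

\subsection{The decaying estimate}

\begin{proof}[Proof of \eqref{eq:decay}]
By \eqref{eq:top} we may assume $t\ge1$.
Fix $t,R,A,p$ and one component of $c$. Then $\vartheta$, $L$ and $c$ are functions of $\omega$ alone, on a bounded open interval $\mathcal J$.
Since $p$ is bounded on $\supp f$, by \eqref{eq:rep} it is enough to prove that
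\[
\mathcal I\coloneqq\int_{\mathcal J}c(\omega)\,(\rd_\theta f)(t,\vartheta(\omega),\omega,L(\omega))\,d\omega=O(\eta t^{-N}).
\]
Below, $\tau\in[0,t]$ is the time variable, $\lambda=1+\tau$, and $Y$, $\Gamma$ are taken at time $\tau$.

\step{1} (Restriction to a cylinder)
For a function $\varphi(\tau,\theta,\omega,M)$, put
\[
\widetilde\varphi(\tau,\theta,\omega)=\varphi(\tau,\theta+\vartheta(\omega),\omega,L(\omega)).
\]
This operation commutes with $\rd_\theta$ and with $\rd_\tau+\omega\rd_\theta$, and
\begin{equation}\label{eq:tilde}
Y\widetilde\varphi=\widetilde{Y\varphi}+(\rd_\omega\vartheta)\,\widetilde{\Gamma_1\varphi}+(\rd_\omega L)\,\widetilde{\Gamma_3\varphi}.
\end{equation}
Let $F=c\widetilde f$, $W=\widetilde V$ and $G=c\,\widetilde{\Gamma f}$.
They have compact support in $\TT\times\mathcal J$, because $\supp\chi$ is compact in $\mathcal U_t$. Extend them by zero to $\TT\times\RR$.
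By \eqref{eq:model},
\[
(\rd_\tau+\omega\rd_\theta)F=-W\cdot G,\qquad\mathcal I=\int_\RR\rd_\theta F(t,0,\omega)\,d\omega .
\]
Write $\widehat F(k,\xi)=\frac1{2\pi}\iint e^{-\ii k\theta-\ii\xi\omega}F\,d\theta\,d\omega$. Then $\mathcal I=\sum_k\ii k\widehat F(t,k,0)$, and Duhamel's formula gives
\begin{equation}\label{eq:duhamel}
\mathcal I=\sum_{k\ne0}\ii k\,\widehat F(0,k,kt)-\int_0^t\sum_{k\ne0}\ii k\,\widehat{W\cdot G}\big(\tau,k,k(t-\tau)\big)\,d\tau .
\end{equation}
Since $\norm{F(0)}_{C^N}\lesssim\eta$, we have $|\widehat F(0,k,kt)|\lesssim\eta|kt|^{-N}$. The first sum is thus $O(\eta t^{-N})$.

\step{2} (The convolution)
The function $W$ inherits the bounds \eqref{eq:V}. The cases $i=0$ and $i=N-2$, with Plancherel's theorem, give
\begin{equation}\label{eq:What}
\big\lVert\jap l\jap{l,\xi}\jap{\xi/\lambda}^{N-2}\,\widehat W(\tau,l,\xi)\big\rVert_{L^2_\xi}\lesssim\e\lambda^{1-N}a_l(\tau),\qquad\sum_{l\in\ZZ}a_l(\tau)^2\le1,
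\end{equation}
for some $a_l(\tau)\ge0$.
By \eqref{eq:f} and \eqref{eq:tilde}, both $\Gamma_1^{i_1}\Gamma_2^{i_2}G$ and $\Gamma_1^{i_1}\Gamma_2^{i_2}YG$ are $O(\eta)$ for $i_1+i_2\le N-2$.
At the frequency $(n,\zeta-n\tau)$, the field $Y$ acts as multiplication by $\ii\zeta$. So for every $n\in\ZZ$,
\begin{equation}\label{eq:Ghat}
\big\lVert\jap\zeta\jap{n,\zeta/\lambda}^{N-2}\,\widehat G(\tau,n,\zeta-n\tau)\big\rVert_{L^2_\zeta}\lesssim\eta .
\end{equation}
Given $k\ne0$, $l$ and $\xi$, set
\[
n=k-l,\qquad d=kt-l\tau,\qquad\zeta=d-\xi .
\]
Then $k(t-\tau)-\xi=\zeta-n\tau$, and hence
\[
\widehat{W\cdot G}\big(\tau,k,k(t-\tau)\big)=\frac1{2\pi}\sum_l\int_\RR\widehat W(\tau,l,\xi)\cdot\widehat G(\tau,n,\zeta-n\tau)\,d\xi .
\]
From $d=\xi+\zeta$ we get $\jap{l,d}\lesssim\jap{l,\xi}\jap\zeta$ and $\jap{n,d/\lambda}\lesssim\jap{\xi/\lambda}\jap{n,\zeta/\lambda}$.
The Cauchy--Schwarz inequality in $\xi$, with \eqref{eq:What} and \eqref{eq:Ghat}, now yields
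\begin{equation}\label{eq:conv}
\big|\widehat{W\cdot G}\big(\tau,k,k(t-\tau)\big)\big|\lesssim\e\eta\sum_l\frac{\lambda^{1-N}a_l(\tau)}{\jap l\jap{l,d}\jap{n,d/\lambda}^{N-2}} .
\end{equation}

\step{3} (Summation)
Let $\mu_{k,l}=\min(\jap{k-l},|k|)\ge1$. The identities $k(t-\tau)=d-n\tau$ and $kt=d+l\tau$ give, respectively,
\begin{gather}
\jap{n,d/\lambda}\gtrsim\jap n+|k|\frac{t-\tau}\lambda\ge\mu_{k,l}\,\frac{1+t}\lambda,\label{eq:elem1}\\
\frac{|k|t}{\lambda\jap{l,d}}\le\frac1\lambda+\frac{|l|}{\jap{l,d}}\eqqcolon\Lambda_{k,l}(\tau).\label{eq:elem2}
\end{gather}
We insert these into \eqref{eq:conv} and use $N-2\ge2$. The integral in \eqref{eq:duhamel} is then bounded by a constant times
\[
\e\eta\,t^{1-N}\,\Sigma,\qquad
\Sigma\coloneqq\sum_l\sum_{k\ne0}\frac1{\mu_{k,l}^2}\int_0^t\frac{a_l(\tau)}{\jap l}\,\Lambda_{k,l}(\tau)\,d\tau .
\]
For $l\ne0$ we have $|l|/\jap{l,d}\le\jap{\tau-kt/l}^{-1}$. Therefore, uniformly in the free indices,
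\[
\Lambda_{k,l}\le2,\qquad\int_0^t\Lambda_{k,l}\,d\tau\lesssim\log(2+t),\qquad\sum_{k\ne0}\mu_{k,l}^{-2}\lesssim1 .
\]
For $|l|\le t^2$ we use $a_l\le1$. For $|l|>t^2$ we use $\Lambda_{k,l}\le2$ and the Cauchy--Schwarz inequality in $l$. This gives
\[
\Sigma\lesssim\log(2+t)\sum_{|l|\le t^2}\frac1{\jap l}+t\Big(\sum_{|l|>t^2}\frac1{\jap l^2}\Big)^{1/2}\lesssim\log^2(2+t).
\]
Altogether $|\mathcal I|\lesssim\eta t^{-N}\big(1+\e t\log^2(2+t)\big)\lesssim\eta t^{-N}$, by \eqref{eq:time}.
\end{proof}

Theorem \ref{thm:apriori} is now proved.

\section{Estimates on the Metric}\label{sec:metric}

\begin{prop}[Solving the radial equations]\label{prop:ode}
Let $\qb\in\mathcal X^{N+1}$ vanish for $R\ge\Rout$ and satisfy \eqref{eq:qest}.
Then \eqref{eq:gauss}--\eqref{eq:shift}, with density variables $\qb(s,R,A(s,R))$, have a unique solution $(\gb,K)$ equal to $(\gb_0,0)$ for $R\ge\Rout$.
We write $\gb=\gb[\qb]$. It satisfies $\gb-\gb_0\in\mathcal X^{N+3}$ and
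\begin{equation}\label{eq:gest}
\norm{\gb-\gb_0}_{C^{N+3}}\lesssim\eta,\qquad\norm{\rd_s\gb}_{C^{i+2}}\lesssim\eta\lambda^{i-N}\quad(0\le i\le N).
\end{equation}
For two such sources we have, at each time,
\begin{equation}\label{eq:lip}
\norm{\gb[\qb]-\gb[\qb^*]}_{C^1}\lesssim\norm{\qb-\qb^*}_{C^0}.
\end{equation}
\end{prop}

\begin{proof}
For $X=(A,A',\alpha,\alpha',K,\beta)$ the equations take the form $X'=\mathcal F(s,R,X)$.
Here $\mathcal F$ is a smooth function of $R$, $X$, $\Psi(R)$, $\Psi'(R)$ and $\qb(s,R,A)$, as long as $A>0$.
The background $X_0$ solves $X_0'=\mathcal F_0(R,X_0)$, where $\mathcal F_0$ corresponds to $\Psi=\Psi_0$ and $\qb=0$. For $R\ge\Rout$ we have $\mathcal F=\mathcal F_0$.
On a fixed neighborhood of the graph of $X_0$ over $[m/4,\Rout]$,
\[
\norm{\mathcal F-\mathcal F_0}_{C^{N+1}}\lesssim\eta,\qquad\norm{\rd_s\mathcal F}_{C^i}\lesssim\norm{\rd_s\qb}_{C^i}\quad(i\le N).
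\]
Integrating inwards from $\Rout$, Gr\"onwall's inequality gives $|X-X_0|\lesssim\eta$, so the solution reaches $R=m/4$. Applied to the difference of two solutions, it gives \eqref{eq:lip}.
Differentiating the equation in $R$ up to $N+1$ times, we obtain $\norm{X-X_0}_{C^{N+2}}\lesssim\eta$.

By the dependence of ODE solutions on parameters, $X-X_0\in\mathcal X^{N+2}$, and
\[
(\rd_sX)'=\rd_X\mathcal F\,\rd_sX+\rd_s\mathcal F,\qquad\rd_sX|_{R=\Rout}=0 .
\]
The coefficient of this linear equation is bounded in $C^N$. So $\norm{\rd_sX}_{C^{i+1}}\lesssim\norm{\rd_s\qb}_{C^i}$ for $i\le N$.
Finally, $\alpha'$ and $A'$ are components of $X$, and $\beta'$ is a smooth function of $(R,X,\Psi)$ by \eqref{eq:shift}.
Thus $\gb$ has one more derivative than $X$, which proves \eqref{eq:gest}.
\end{proof}

\section{Iteration Argument: Proof of the Main Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
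The constants in \eqref{eq:qest} and \eqref{eq:gest} do not depend on $\delta$.
Fix $\delta$ so small that \eqref{eq:gest} implies \eqref{eq:adm}.

\step{1} (Construction of the solution)
Let $\gb^{(0)}=\gb_0$. Given an admissible $\gb^{(n)}$, let $f^{(n)}$ solve the corresponding Vlasov equation with data $f_0$, and put $\gb^{(n+1)}=\gb[\qb[f^{(n)}]]$.
By Theorem \ref{thm:apriori} and Proposition \ref{prop:ode}, $\gb^{(n+1)}$ is again admissible.
The differences satisfy
\[
\Dfr^{(n+1)}\big(f^{(n+1)}-f^{(n)}\big)=-\{f^{(n)},H^{(n+1)}-H^{(n)}\},
\]
and the first derivatives of $f^{(n)}$ are $O(\eta\lambda)=O(1)$.
With \eqref{eq:lip}, the quantity $\Delta_n(s)=\norm{\gb^{(n+1)}-\gb^{(n)}}_{C^1}$ obeys
\[
\Delta_{n+1}(s)\lesssim\norm{(f^{(n+1)}-f^{(n)})(s)}_{C^0}\lesssim\int_0^s\Delta_n(\tau)\,d\tau .
\]
Hence $\Delta_n\lesssim(CT_f)^n/n!$, and $(\gb^{(n)},f^{(n)})$ converges uniformly to a limit $(\gb,f)$.
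By \eqref{eq:adm} and \eqref{eq:interp}, the metrics converge in $C^0([0,T_f];C^{N+2})$.
So $f$ is the transport of $f_0$ by the Hamiltonian flow of $\gb$, and $f,\qb[f]\in\mathcal X^{N+1}$.
As a uniform limit of the $\qb[f^{(n)}]$, the function $\qb[f]$ satisfies \eqref{eq:qest}.
Now \eqref{eq:lip} shows that $\gb=\gb[\qb[f]]$. Thus $\gb$ is admissible, and we have solved the reduced system.

\step{2} (The estimates)
Theorem \ref{thm:apriori} gives (1) and (2), and \eqref{eq:gest} gives (4) and (5).
For (3), apply \eqref{eq:qest} and \eqref{eq:gest} to
\[
\rd_s(\rho,\tr T,j,S_R)=(\rd_s\qb+\rd_sA\,\rd_A\qb)\big|_{A=A(s,R)} .
\]

\step{3} (The data and the Einstein equations)
The constraints \eqref{eq:gauss} and \eqref{eq:codazzi}, with source $\qb[f_0](R,A)$, form a closed ODE system for $(A,K)$.
Both $(A,K)|_{s=0}$ and $(A_\init,K_\init)$ solve it, and they agree for $R\ge\Rout$. They are therefore equal, and $f(0,R,Aw,\ell)=f_\init(R,w,\ell)$.

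Differentiate \eqref{eq:vlasov} and the radial ODE alternately in $s$.
By induction on $k\le N+1$, the derivatives $\rd_s^kf$, $\rd_s^kK$ and $\rd_s^k\gb$ are continuous in time with values in $C^{N+1-k}$, $C^{N+2-k}$ and $C^{N+3-k}$, respectively.
So Proposition \ref{prop:reduced} applies, and $(g,f)$ solves the Einstein--Vlasov system with the given data.

\step{4} (Global hyperbolicity)
Causal curves satisfy $|dR/ds+\beta|\le\alpha/A$.
In the background, $R=m/4$ lies inside the black hole, where $R$ strictly decreases in every future causal direction. This means that $\beta_0>\alpha_0/A_0$ at $R=m/4$.
By (5), also $\beta>\alpha/A$ there.
A past-directed causal curve can therefore neither leave through $R=m/4$ nor escape to infinity, and if it is inextendible it reaches $\{s=0\}$.
Our spacetime is thus a globally hyperbolic development of the data, and so it embeds in the maximal one \cite{CB71,Rin13}.
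\end{proof}

\begin{thebibliography}{99}

\bibitem{Bed21} J.~Bedrossian, \emph{Nonlinear echoes and Landau damping with insufficient regularity}, Tunis. J. Math. \textbf{3} (2021), 121--205.

\bibitem{BMM16} J.~Bedrossian, N.~Masmoudi and C.~Mouhot, \emph{Landau damping: paraproducts and Gevrey regularity}, Ann. PDE \textbf{2} (2016), Art.~4.

\bibitem{CL24} S.~Chaturvedi and J.~Luk, \emph{Linear and nonlinear phase mixing for the gravitational Vlasov--Poisson system under an external Kepler potential}, arXiv:2409.14626.

\bibitem{CB71} Y.~Choquet-Bruhat, \emph{Probl\`eme de Cauchy pour le syst\`eme int\'egro-diff\'erentiel d'Einstein--Liouville}, Ann. Inst. Fourier \textbf{21} (1971), 181--201.

\bibitem{Eo26} S.~Eo, \emph{Nonlinear phase mixing in Einstein--Vlasov system near Schwarzschild spacetime}, arXiv:2609.13394.

\bibitem{FRS26} E.~Faou, F.~Rousset and T.~Seetohul, \emph{Large time nonlinear dynamics close to inhomogeneous stationary states of the Vlasov--HMF model}, arXiv:2609.16998.

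\bibitem{Gou12} \'E.~Gourgoulhon, \emph{3+1 Formalism in General Relativity}, Lecture Notes in Physics 846, Springer, 2012.

\bibitem{GNR21} E.~Grenier, T.~T.~Nguyen and I.~Rodnianski, \emph{Landau damping for analytic and Gevrey data}, Math. Res. Lett. \textbf{28} (2021), 1679--1702.

\bibitem{HS25} M.~Had\v zi\'c and M.~Schrecker, \emph{On quantitative linear gravitational relaxation}, arXiv:2505.14856.

\bibitem{Jab21} F.~E.~Jabiri, \emph{Static spherically symmetric Einstein--Vlasov bifurcations of the Schwarzschild spacetime}, Ann. Henri Poincar\'e \textbf{22} (2021), 2355--2406.

\bibitem{LL76} L.~D.~Landau and E.~M.~Lifshitz, \emph{Mechanics}, 3rd ed., Pergamon Press, 1976.

\bibitem{MV11} C.~Mouhot and C.~Villani, \emph{On Landau damping}, Acta Math. \textbf{207} (2011), 29--201.

\bibitem{Nir59} L.~Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

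\bibitem{Rei94} G.~Rein, \emph{Static solutions of the spherically symmetric Vlasov--Einstein system}, Math. Proc. Cambridge Philos. Soc. \textbf{115} (1994), 559--570.

\bibitem{Ren97} A.~D.~Rendall, \emph{An introduction to the Einstein--Vlasov system}, Banach Center Publ. \textbf{41} (1997), 35--68; arXiv:gr-qc/9604001.

\bibitem{Rin13} H.~Ringstr\"om, \emph{On the Topology and Future Stability of the Universe}, Oxford University Press, 2013.

\bibitem{RS20} P.~Rioseco and O.~Sarbach, \emph{Phase space mixing in an external gravitational central potential}, Classical Quantum Gravity \textbf{37} (2020), 195027.

\end{thebibliography}

\end{document}
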